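\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\newcommand{\prof}[1]{\mathsf{#1}}
\newcommand{\prop}[1]{\textsl{#1}}
\newenvironment{property}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\begin{document}

\title{Raising an Object to Second Place: A Short Proof that Pairwise Tie-Breaking Yields Sequential Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns deterministic house allocation with strict preferences. Feng and Coreno showed that the sequential dictatorships are the only mechanisms that are non-wasteful, strategy-proof, and non-bossy and satisfy \emph{pairwise tie-breaking}. I give a short, self-contained proof. It rests on one observation: when everyone ranks the same object first, nobody can change its recipient by raising another object to second place. This yields a first dictator, and induction on the number of agents yields the others. The same proof covers the model with an outside option, which previously needed a separate argument. A counting argument also shortens the proof of Feng and Coreno's characterization of serial dictatorships by the identical-preference lower bound.
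\end{abstract}

\section{Introduction}

Each member of a group is to receive one indivisible object, and no money changes hands. Two agents who submit the same ranking receive different objects, so the mechanism favors one of them. \citet{feng2024} ask that the choice between the two not depend on which ranking they share, although it may depend on what everyone else reports. They call this requirement \prop{pairwise tie-breaking}. Their central result, Theorem~2 of their paper, says that together with \prop{non-wastefulness}, \prop{strategy-proofness}, and \prop{non-bossiness} it characterizes the sequential dictatorships.

Their proof starts from a profile at which all remaining agents agree, and releases these agents from the common ranking one by one. At each release it must show that \emph{every} agent not yet released keeps her object, \emph{whatever} the released agent reports. This takes a descending induction with four claims and a lemma on pairwise efficiency, all inside a second induction that builds the calling order.

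The proof given here (Theorem~\ref{thm:main}) follows one object and allows one kind of change. Suppose that everyone ranks $x$ first, that $d$ receives it, and that another agent $i$ raises an object $b$ to second place. Let $d$ copy the new report. If $i$ does not obtain $b$, then raising it had no effect. If she does, then $d$, who wins ties against $i$, must obtain something better than $b$, and only $x$ is better. So $d$ keeps $x$ in both cases. Such changes lead from every profile with $x$ on top to one common profile. Hence $x$ has an owner, and \prop{pairwise tie-breaking} forces all objects to have the same owner. She is the first dictator.

The argument invokes no outside result, and it also proves the outside-option version of the characterization (Theorem~\ref{thm:null}; their Theorem~5). In addition, I give a direct proof of their characterization of serial dictatorships by the \prop{identical-preference lower bound} (Theorem~\ref{thm:iplb}; their Theorem~3). All three statements are due to Feng and Coreno; the contribution of this note is the proofs. Their characterizations by \prop{fair treatment of equals} already have short proofs and are not revisited.

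\subsection{Organization}
Sections~\ref{sec:model}--\ref{sec:dict} give the definitions, in the notation of \citet{feng2024}. Section~\ref{sec:results} states the results, Section~\ref{sec:null} adds an outside option, and Section~\ref{sec:related} compares the arguments with earlier ones. Complete proofs are in Appendices~\ref{app:proofs} and~\ref{app:null}; the main theorem needs only Appendices~\ref{app:aux}--\ref{app:main}.

\section{The model}\label{sec:model}

There are a set $N$ of $n\geq 1$ \emph{agents} and a finite set $O$ of at least $n$ \emph{objects}. An \emph{allocation} is an injection $\mu:N\to O$. Agent $i$ reports a linear order $R_i$ on $O$, with strict part $P_i$. Orders not attached to an agent are written $\succeq$, with strict part $\succ$. The set of all orders is $\mathcal{R}$. A \emph{mechanism} $f$ maps each \emph{profile} $\prof{R}\in\mathcal{R}^N$ to an allocation $f(\prof{R})$, in which $i$ receives $f_i(\prof{R})$. Replacing the report of $i$ by $R_i'$ gives the profile $(R_i',\prof{R}_{-i})$, and $\prof{R}(\succeq)$ is the profile in which all reports equal $\succeq$.

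To \emph{raise} or \emph{lower} an object in an order is to move it up or down, possibly by zero places, while the other objects keep their relative order.

\section{Properties of allocations and mechanisms}\label{sec:properties}

Each condition below is required for all profiles, agents, and reports.

\subsection{Efficiency}

\begin{property}{Non-wastefulness}
If nobody receives $o\in O$ at $f(\prof{R})$, then $f_i(\prof{R})\mathrel{R_i}o$.
\end{property}

\subsection{Incentives}

\begin{property}{Strategy-proofness}
$f_i(\prof{R})\mathrel{R_i}f_i(R_i',\prof{R}_{-i})$.
\end{property}

\begin{property}{Non-bossiness}
If $f_i(R_i',\prof{R}_{-i})=f_i(\prof{R})$, then $f(R_i',\prof{R}_{-i})=f(\prof{R})$.
\end{property}

\subsection{Fairness and tie-breaking}

\begin{property}{Pairwise tie-breaking}
Let $i\neq j$, and let $\prof{R}$ and $\prof{R}'$ agree outside $\{i,j\}$, with $R_i=R_j$ and $R_i'=R_j'$. If $f_i(\prof{R})\mathrel{P_i}f_j(\prof{R})$, then $f_i(\prof{R}')\mathrel{R_i'}f_j(\prof{R}')$.
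\end{property}

The last property appears only in Section~\ref{sec:iplb} and the corresponding proofs.

\begin{property}{Identical-preference lower bound}
$f_i(\prof{R})\mathrel{R_i}f_i(\prof{R}(R_i))$.
\end{property}

\section{Serial and sequential dictatorships}\label{sec:dict}

A \emph{suballocation} $\varsigma$ is an injection from a subset of $N$ into $O$, viewed as a set of agent--object pairs. A \emph{dictator mapping} $\kappa$ names, for each $\varsigma$ whose domain is not all of $N$, an agent $\kappa(\varsigma)$ outside that domain. The \emph{sequential dictatorship} $f^\kappa$ starts from $\varsigma=\varnothing$ and repeats the following step $n$ times: agent $\kappa(\varsigma)$ is called, she takes her best object among those unused by $\varsigma$, and this pair is added to $\varsigma$. If the agents are always called in the same order $\pi=(\pi_1,\dots,\pi_n)$, the mechanism is the \emph{serial dictatorship} $f^\pi$.

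\section{Main results}\label{sec:results}

\subsection{Pairwise tie-breaking}

The new step involves only two agents and two objects.

\begin{lemma}\label{lem:second}
Let $f$ satisfy \prop{strategy-proofness}, \prop{non-bossiness}, and \prop{pairwise tie-breaking}. Suppose that distinct agents $d$ and $i$ both rank $x$ first at $\prof{R}$, and that $f_d(\prof{R})=x$. If $R_i'$ is obtained from $R_i$ by raising an object $b\neq x$ to second place, then $f_d(R_i',\prof{R}_{-i})=x$.
\end{lemma}

The choice of second place matters. \prop{Pairwise tie-breaking} only compares two assignments, but when the less favored agent holds the second-ranked object, that comparison determines the other assignment.

Repeated use of Lemma~\ref{lem:second} lets each agent reorder everything below $x$. This produces a first dictator.

\begin{lemma}\label{lem:first}
If $f$ satisfies \prop{non-wastefulness}, \prop{strategy-proofness}, \prop{non-bossiness}, and \prop{pairwise tie-breaking}, then there is an agent who receives her first choice at every profile.
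\end{lemma}

Removing this agent and her object leaves a smaller mechanism with the same four properties, so the characterization follows by induction.

\begin{theorem}[Feng and Coreno, Theorem 2]\label{thm:main}
The sequential dictatorships are exactly the mechanisms that satisfy \prop{non-wastefulness}, \prop{strategy-proofness}, \prop{non-bossiness}, and \prop{pairwise tie-breaking}.
\end{theorem}

\subsection{The identical-preference lower bound}\label{sec:iplb}

Let $r_i(\succeq)$ be the position of $f_i(\prof{R}(\succeq))$ in the order $\succeq$, where the best object has position~$1$. The next lemma assumes no incentive property.

\begin{lemma}\label{lem:rank}
If $f$ satisfies \prop{non-wastefulness}, the \prop{identical-preference lower bound}, and \prop{pairwise tie-breaking}, then $r_i(\succeq)$ is independent of $\succeq$ for every agent $i$.
\end{lemma}

The idea is that $t$ objects cannot cover guarantees made to more than $t$ agents. Two orders that differ by an adjacent swap share their top $t$ objects for all but one value of $t$, and \prop{pairwise tie-breaking} handles that value. \prop{Strategy-proofness} then turns the fixed positions into a calling order.

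\begin{theorem}[Feng and Coreno, Theorem 3]\label{thm:iplb}
The serial dictatorships are exactly the mechanisms that satisfy \prop{non-wastefulness}, \prop{strategy-proofness}, the \prop{identical-preference lower bound}, and \prop{pairwise tie-breaking}.
\end{theorem}

\section{Extension: an outside option}\label{sec:null}

Now let $O$ be any finite set of \emph{real} objects, and add a \emph{null} object $0$. Reports are linear orders on $O\cup\{0\}$. Allocations and suballocations give each real object to at most one agent, but may give $0$ to several. In a sequential dictatorship, $0$ is available at every step. The conditions of Section~\ref{sec:properties} are read as written, so \prop{non-wastefulness} refers to real objects only. One condition is added.

\begin{property}{Individual rationality}
$f_i(\prof{R})\mathrel{R_i}0$ for all $\prof{R}$ and $i$.
\end{property}

\begin{theorem}[Feng and Coreno, Theorem 5]\label{thm:null}
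With an outside option, the sequential dictatorships are exactly the mechanisms that satisfy \prop{individual rationality} and the four properties of Theorem~\ref{thm:main}.
\end{theorem}

No further idea is needed. One raises only real objects, and the null object ends up last.

\section{Related literature and discussion}\label{sec:related}

\paragraph{The original proofs.}
The only earlier proofs of these theorems that I know of are those of \citet{feng2024}. Two devices are taken from them. One is to let an agent keep her object while copying another agent's report, as in the proofs of their Theorem~1 and Claim~2. The other is to rule out two different candidates for dictator by giving them a common report, as in their Claim~5; this is the last step in the proof of Lemma~\ref{lem:first}. The routine checks that dictatorships have the stated properties are not new either.

The saving comes from Lemma~\ref{lem:second}. It replaces the descending induction of their Lemma~5 and its Claims~1--4, and it makes their lemma on pairwise efficiency unnecessary. The standard device of passing to a smaller problem replaces their three lemmas on partial dictator mappings. With an outside option, they start from profiles at which the remaining agents find a single object acceptable, and run a further induction on the number of agents who deviate. Such profiles do not exist in the baseline model, whereas raising an object to second place is possible in both models.

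\paragraph{Group-strategy-proof and efficient mechanisms.}
Reading ownership off a mechanism goes back to \citet{papai2000}. \citet{pycia2017} distinguish owned from brokered objects by asking whether the recipient of an object is the same at all profiles where everyone ranks it first. I borrow this test, along with the passage from those profiles to arbitrary ones. The principle that an envious agent cannot affect the agent she envies figures in P\'apai's analysis, under efficiency and reallocation-proofness. \citet{mandal2021} impose a condition of that kind, top-envy-proofness, as an axiom. Lemma~\ref{lem:second} derives the instance needed here directly from \prop{pairwise tie-breaking}. Feng and Coreno remark that their theorem could also be approached through the classification of \citet{pycia2017}. That route relies on a much harder theorem and is not used here.

\paragraph{Lower bounds.}
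Feng and Coreno prove Theorem~\ref{thm:iplb} by constructing a sequential dictatorship and then showing, along paths of suballocations, that it is serial. Lemma~\ref{lem:rank} gives the order directly. The plan of first fixing an order at identical-preference profiles and then extending it is that of \citet{svensson1999}, who obtains the order from neutrality. \citet{hashimoto2018} studies the lower bound under \prop{strategy-proofness} and Pareto efficiency, without a tie-breaking requirement.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{An auxiliary result}\label{app:aux}

The following observations are special cases of a standard monotonicity lemma \citep{svensson1999,papai2000}.

\begin{fact}\label{fact}
Let $f$ be \prop{strategy-proof} and \prop{non-bossy}, and let one agent change her report.
\begin{enumerate}
\item[(a)] If she was receiving $x$ and her new report ranks $x$ first, she still receives $x$.
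\item[(b)] If she only lowers an object that she was not receiving, the allocation stays the same.
\end{enumerate}
\end{fact}

\begin{proof}
Say she receives $y$ with the old report $R_i$ and $y'$ with the new report $R_i'$. By \prop{strategy-proofness}, $y\mathrel{R_i}y'$ and $y'\mathrel{R_i'}y$. The second relation gives (a). In (b), no object has moved from below $y$ to above it, so the first relation gives $y\mathrel{R_i'}y'$. Hence $y'=y$, and \prop{non-bossiness} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:second}}

Write ${\succeq}\coloneqq R_i$ and ${\succeq'}\coloneqq R_i'$. Let $g(\cdot,\cdot)$ be the allocation as a function of the reports of $d$ and $i$, in that order, when all other agents report as in $\prof{R}$. We know that $g_d(R_d,\succeq)=x$. Both $\succeq$ and $\succeq'$ rank $x$ first, so Fact~\ref{fact}(a) gives
\[
g_d(\succeq,\succeq)=x\qquad\text{and}\qquad g_d(\succeq',\succeq)=x.
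\]
Let $\mu\coloneqq g(\succeq',\succeq')$.
\begin{itemize}
\item Suppose $\mu_i=b$. By the first equality, $d$ fares strictly better than $i$ at $(\succeq,\succeq)$. \prop{Pairwise tie-breaking} gives $\mu_d\succeq'b$, that is, $\mu_d\in\{x,b\}$. Since $i$ holds $b$, we get $\mu_d=x$.
\item Suppose $\mu_i\neq b$. Agent $i$ returns from $\succeq'$ to $\succeq$ by lowering $b$, so $\mu=g(\succeq',\succeq)$ by Fact~\ref{fact}(b). By the second equality, $\mu_d=x$.
\end{itemize}
Thus $g_d(\succeq',\succeq')=x$. Since $R_d$ ranks $x$ first, Fact~\ref{fact}(a) gives $g_d(R_d,\succeq')=x$. \qed

\subsection{Proof of Lemma~\ref{lem:first}}

Fix $x\in O$ and list $O\setminus\{x\}$ as $b_1,\dots,b_m$. Call a profile an \emph{$x$-contest} if every agent ranks $x$ first. By \prop{non-wastefulness}, each $x$-contest has a \emph{winner}, who receives $x$.

\paragraph{Step 1: All $x$-contests have the same winner $d_x$.}
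The winner does not change when one agent raises some $b_k$ to second place. This is Fact~\ref{fact}(a) if that agent is the winner, and Lemma~\ref{lem:second} otherwise. Let each agent in turn raise $b_m$, then $b_{m-1}$, and so on down to $b_1$, to second place. Whichever $x$-contest we start from, we arrive at the profile where everyone reports $x,b_1,\dots,b_m$.

\paragraph{Step 2: Agent $d_x$ receives $x$ whenever she ranks it first.}
Take such a profile and raise $x$ to first place in all other reports. By Step~1, $d_x$ now receives $x$. Let the other agents lower $x$ back, one at a time. By Fact~\ref{fact}(b), the allocation never changes.

\paragraph{Step 3: Agent $d_x$ is the same for all $x$.}
Suppose $d_x\neq d_y$, and fix the reports of the other agents. By Step~2, $d_x$ fares strictly better than $d_y$ when the two share a report with $x$ first, and strictly worse when they share a report with $y$ first. \prop{Pairwise tie-breaking} forbids this.

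\medskip
Steps~2 and~3 together prove the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Sequential dictatorships have the four properties.}
An object left unassigned was available to every agent, which gives \prop{non-wastefulness}. An agent's report has no effect before she is called, and she then takes her best available object, which gives \prop{strategy-proofness}. Later steps depend on her report only through the object she takes, which gives \prop{non-bossiness}. Finally, which of $i$ and $j$ is called first depends only on the reports outside $\{i,j\}$. That agent could have taken the other's object, so she fares weakly better under every common report. This gives \prop{pairwise tie-breaking}.

\paragraph{The four properties force a sequential dictatorship.}
We use induction on $n$. Let $f$ have the four properties, and let $d$ be the agent given by Lemma~\ref{lem:first}. If $n=1$, there is nothing more to prove, so let $n\geq2$.

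For each object $x$, fix a report $R_d^x$ with $x$ first. Given a profile $\prof{Q}$ of the agents $N\setminus\{d\}$ over $O\setminus\{x\}$, form a profile $\prof{Q}^x$ of the original problem by appending $x$ to the bottom of each report and letting $d$ report $R_d^x$. Since $d$ receives $x$ at $\prof{Q}^x$, we can write
\[
f(\prof{Q}^x)=\{(d,x)\}\cup h^x(\prof{Q}),
\]
where $h^x$ is a mechanism for $N\setminus\{d\}$ and $O\setminus\{x\}$. A violation of any of the four properties by $h^x$ would be a violation by $f$ at the corresponding extended profiles. By induction, $h^x$ is therefore a sequential dictatorship, with some dictator mapping $\kappa_x$.

Now take any profile $\prof{R}$. Let $x$ be the first choice of $d$, and let $\prof{Q}$ consist of the other agents' reports with $x$ deleted. We pass from $\prof{R}$ to $\prof{Q}^x$ without changing the allocation. First $d$ switches to $R_d^x$; she keeps $x$, so \prop{non-bossiness} applies. Then the others lower $x$ to the bottom one at a time, and Fact~\ref{fact}(b) applies. Hence
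\[
f(\prof{R})=\{(d,x)\}\cup h^x(\prof{Q}).
\]
This says that $f=f^\kappa$, where $\kappa(\varnothing)=d$, $\kappa(\{(d,x)\}\cup\varsigma)=\kappa_x(\varsigma)$, and $\kappa$ names an arbitrary uncalled agent at every other suballocation. \qed

\subsection{Proof of Lemma~\ref{lem:rank}}

Let $T_t(\succeq)$ be the set of the $t$ best objects under $\succeq$. By \prop{non-wastefulness}, the objects assigned at $\prof{R}(\succeq)$ form $T_n(\succeq)$. So $i\mapsto r_i(\succeq)$ is a bijection from $N$ to $\{1,\dots,n\}$. The lower bound says that
\begin{equation}\label{eq:guarantee}
f_i(\prof{R})\in T_t(R_i)\quad\text{whenever } r_i(R_i)\leq t.
\end{equation}

Any two orders are joined by a sequence of adjacent swaps. It thus suffices to compare orders $\succeq$ and $\succeq'$ that differ by swapping positions $s$ and $s+1$. For $0\leq t\leq n$, put
\[
S_t\coloneqq\{i\mid r_i(\succeq)\leq t\}\qquad\text{and}\qquad S_t'\coloneqq\{i\mid r_i(\succeq')\leq t\}.
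\]
Both sets have $t$ members, and we must show that they coincide.

Suppose $t\neq s$, so that $T_t(\succeq)=T_t(\succeq')$. Let the members of $S_t$ report $\succeq$ and everyone else report $\succeq'$. By \eqref{eq:guarantee}, every member of $S_t\cup S_t'$ receives one of these $t$ objects. Hence $S_t=S_t'$.

Suppose $t=s$. By the previous paragraph, $S_s=S_{s-1}\cup\{i\}$ and $S_s'=S_{s-1}\cup\{j\}$ for some $i,j\notin S_{s-1}$. Assume $i\neq j$. Then $j\notin S_s$, so $i$ fares strictly better than $j$ at $\prof{R}(\succeq)$. Let $i$ and $j$ both switch to $\succeq'$. By \eqref{eq:guarantee}, the members of $S_{s-1}$ still take all of $T_{s-1}(\succeq)=T_{s-1}(\succeq')$, and $j$ takes the one remaining object of $T_s(\succeq')$. So $j$ now fares strictly better than $i$, contrary to \prop{pairwise tie-breaking}. Hence $S_s=S_s'$. \qed

\subsection{Proof of Theorem~\ref{thm:iplb}}

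Under $f^\pi$, agent $\pi_k$ receives her $k$th choice when all reports agree, and one of her $k$ best objects at every profile. So the lower bound holds. The other three properties were checked in Appendix~\ref{app:main}.

Conversely, let $f$ have the four properties. By Lemma~\ref{lem:rank}, we can order the agents so that $r_{\pi_k}(\succeq)=k$ for all $k$ and $\succeq$. Assume inductively that $f$ and $f^\pi$ agree on $\pi_1,\dots,\pi_{k-1}$ at every profile; this is vacuous for $k=1$. Fix $\prof{R}$ and put $o_t\coloneqq f^\pi_{\pi_t}(\prof{R})$. Whatever $\pi_k$ reports, her predecessors receive $o_1,\dots,o_{k-1}$. If her report begins with $o_1,\dots,o_k$, then \eqref{eq:guarantee} gives her $o_k$. By \prop{strategy-proofness}, she does at least as well at $\prof{R}$. Since $o_k$ is her best object outside $\{o_1,\dots,o_{k-1}\}$, we get $f_{\pi_k}(\prof{R})=o_k$. Thus $f=f^\pi$. \qed

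\section{Proof for the outside-option model}\label{app:null}

We prove Theorem~\ref{thm:null} by going through Appendices~\ref{app:aux}--\ref{app:main} and recording every change.

Sequential dictatorships are \prop{individually rational} because $0$ is always available. The check of the other four properties is unchanged, as are Fact~\ref{fact} and its proof. Lemma~\ref{lem:second} holds with the same proof whenever $x$ and $b$ are real, because these are the only objects for which that proof needs a unique recipient.

In the proof of Lemma~\ref{lem:first}, let $x$ be real and let $b_1,\dots,b_m$ be the other real objects. Step~1 then raises only real objects, and it always ends at the profile where everyone reports $x,b_1,\dots,b_m,0$. Steps~2 and~3, applied to real objects, give an agent $d$ who receives her first choice whenever it is real. (If $O$ is empty, take any agent as $d$.) When her first choice is $0$, she receives it by \prop{individual rationality}.

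In the induction, $h^x$ is defined as before for real $x$, with $x$ appended below all other objects, including $0$. For $x=0$, the smaller problem keeps all objects, and nothing is appended, deleted, or lowered. Each $h^x$ also inherits \prop{individual rationality}. The rest of the argument is identical. \qed

\end{document}
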